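\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RY}{\mathbb{R}Y^{\mathrm{trop}}}
\newcommand{\RYbar}{\overline{\mathbb{R}Y}^{\mathrm{trop}}}
\newcommand{\Yalg}{Y_{\mathrm{alg}}}
\newcommand{\Yalgbar}{\overline{Y}_{\mathrm{alg}}}
\newcommand{\ms}{\tilde{\sigma}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\conv}{conv}

\title[Real tropical complete intersections and the Todd class]
{Euler characteristic of real tropical complete intersections via the Todd class}
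\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertrand and Bihan proved that the Euler characteristic of a real
nondegenerate tropical complete intersection is the mixed signature of a
generic complex intersection with the same Newton polytopes. We give a short
proof, both in the torus and in its toric compactification. A count of lattice
points shows that the numbers of tropical cells are characteristic numbers of
a toric variety. The Euler characteristic is then a geometric series, whose
sum is Hirzebruch's formula for the signature.
\end{abstract}

\maketitle

\section*{Introduction}

A system of equations whose coefficients are real Puiseux series defines a
real tropical variety, a piecewise-linear space which records the orders and
the signs of the solutions (see~\cite{Mi}). Nondegenerate systems give the
spaces that one builds from primitive triangulations by Viro's combinatorial
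patchworking and its extension by Sturmfels~\cite{Stu}. Their topology varies
with the coefficients, but their Euler characteristic does not: it is the
signature of a generic complex variety with the same Newton polytopes. This
was discovered by Itenberg~\cite{It} for surfaces in $\PP^3$, and was extended
to hypersurfaces by Bertrand~\cite{Be} and to complete intersections by
Bertrand and Bihan~\cite{BB}. For noncompact or singular varieties, the
signature is replaced by its additive extension, the mixed signature.

Several proofs are known. The one in~\cite{BB} reduces to hypersurfaces, takes
their mixed signature from a formula of Batyrev and Borisov~\cite{BaBo}, and
compares two multiple sums of binomial coefficients. Renaudineau and
Shaw~\cite{RS}, and Rau, Renaudineau and Shaw~\cite{RRS}, use a spectral
sequence and the comparison of tropical homology with Hodge numbers; see
also~\cite{BLR} for nonconvex triangulations. The shortest proof we know is
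Brugall\'e's~\cite{Br}. It rests on a semistable degeneration constructed
in~\cite{IKMZ}, on the motivic nearby fiber and on limit mixed Hodge
structures. The results of \cite{Br} and~\cite{RRS} go beyond complete
intersections, which ours do not.

Our purpose is to prove the theorem of Bertrand and Bihan, stated here as
Theorem~\ref{T:main}, by a direct computation from textbook facts. We use no
degeneration, no tropical homology, no patchworking theorem and no formula for
the Hodge numbers of a hypersurface, and all codimensions are treated at once.
Besides the two basic properties of the mixed signature, the inputs are
Hirzebruch's signature theorem and the Riemann--Roch count of the lattice
points of a polytope. Sections~\ref{S:toric} to~\ref{S:statement} set up the
statement, and derive from the definitions the tropical facts that we need.
The computation occupies Sections~\ref{S:complex} to~\ref{S:proof}.

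Most of the ingredients have predecessors. The count of orthants in
Proposition~\ref{P:real} is Itenberg's~\cite{It} in the case of a
hypersurface. Lemma~\ref{L:count} is the mixed form of the classical relation
between a primitive triangulation and the Ehrhart polynomial~\cite{Sta}, which
is also used in \cite{Be,BB}; Steffens and Theobald~\cite{ST} count lattice
points in mixed subdivisions to compare genera of curves.
Proposition~\ref{P:complex} is a compact form of a special case of the
formulas of Danilov and Khovanskii~\cite{DK} and of Di Rocco, Haase and
Nill~\cite{DHN}, and related computations with toric $L$-classes and Todd
classes appear in \cite{LR,MS}. The simplification comes from
Lemma~\ref{L:cells}, which writes the number of cells of each type as an
integral against the Todd class. The two sides of the theorem can then be
compared before integrating, one equation at a time, and the comparison is the
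summation of a geometric series.

\section{Toric geometry}\label{S:toric}

Our reference for this section is~\cite{Ful}. Let
$\Delta_1,\dots,\Delta_k\subset\R^n$, $k\geq1$, be lattice polytopes of any
dimensions, and put $\Delta=\Delta_1+\cdots+\Delta_k$. For $u\in\R^n$, let
$P^u$ be the face of a polytope $P$ on which $\langle u,\cdot\rangle$ is
maximal. If $g$ is a Laurent polynomial with Newton polytope $P$, its
\emph{truncation} $g^u$ is the sum of its terms with exponent in $P^u$.

\begin{definition}\label{D:generic}
A collection $(g_1,\dots,g_k)$ of complex Laurent polynomials with Newton
polytopes $\Delta_1,\dots,\Delta_k$ is \emph{generic} if, for every
$u\in\R^n$, the differentials of $g_1^u,\dots,g_k^u$ are linearly independent
at each common zero of these polynomials in $(\C^*)^n$. We write
$\Yalg\subset(\C^*)^n$ for the set $\{g_1=\cdots=g_k=0\}$.
\end{definition}

This is Khovanskii's condition, and it holds for almost all
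coefficients~\cite{Kh}. The nondegeneracy of \cite[Section~1]{BB} asks it of
every subcollection, so it is covered by our definition.

Suppose for this paragraph that $\dim\Delta=n$. The projective toric variety
$X_\Delta$ has one orbit $O_u$ for each face $\Delta^u$. This orbit is the
quotient of $(\C^*)^n$ whose characters are the integer vectors parallel to
$\Delta^u$, and the image in $O_u$ of a point $w$ is the limit in $X_\Delta$
of
\begin{equation}\label{E:limit}
w(\lambda)=(e^{\lambda u_1}w_1,\dots,e^{\lambda u_n}w_n),
\qquad \lambda\to+\infty .
\end{equation}
After division by a monomial, which we leave implicit, each $g_i^u$ is a
Laurent polynomial on $O_u$. Let $\Yalgbar$ be the intersection of the
closures in $X_\Delta$ of the hypersurfaces $\{g_i=0\}$. Then
$\Yalgbar\cap O_u$ is the zero set of $(g_1^u,\dots,g_k^u)$. This collection
is again generic, because a truncation of a truncation is a truncation.

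Whatever the dimension of $\Delta$, fix a nonsingular projective toric
compactification $X$ of $(\C^*)^n$ whose fan refines the normal fans of all
the $\Delta_i$. Denote by $D_1,\dots,D_r$ the components of its boundary, and
also their classes in $H^2(X;\Q)$. The total Chern class of $X$ is
$\prod_j(1+D_j)$, so its Todd class is
\[
\Td(X)=\prod_{j=1}^r\frac{D_j}{1-e^{-D_j}} .
\]
Each $\Delta_i$ defines a globally generated line bundle $L_i$ on $X$. Put
\[
H_i=c_1(L_i),\qquad q_i=e^{H_i}\in H^*(X;\Q),
\]
and note that $q_i-1$ is nilpotent. For nonnegative integers $m_1,\dots,m_k$,
the Riemann--Roch theorem on $X$ reads \cite[Section~5.3]{Ful}
\begin{equation}\label{E:RR}
\#\bigl((m_1\Delta_1+\cdots+m_k\Delta_k)\cap\Z^n\bigr)
=\int_X\Td(X)\,q_1^{m_1}\cdots q_k^{m_k}.
\end{equation}
Finally, $(g_1,\dots,g_k)$ extends to a section $s$ of
$L_1\oplus\cdots\oplus L_k$, which is given on each orbit of $X$ by a
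truncation $(g_1^u,\dots,g_k^u)$. Hence, for a generic collection, the
restriction of $s$ to every orbit is transverse to the zero section.

\section{Nondegenerate tropical complete intersections}\label{S:tropical}

Let $\K$ be the field of complex Puiseux series in $t$. If $c\in\K^*$ has
lowest term $bt^{a}$, we put $v(c)=-a$ and call $b$ the \emph{first
coefficient} of $c$. Consider Laurent polynomials
\[
f_i(z)=\sum_{\omega\in A_i}c_{i,\omega}z^\omega,
\qquad c_{i,\omega}\in\K^*,\quad \conv A_i=\Delta_i,\quad i=1,\dots,k .
\]
For $x\in\R^n$, set
$F_i(x)=\max_{\omega\in A_i}\bigl(v(c_{i,\omega})+\langle x,\omega\rangle\bigr)$,
and let $A_i(x)\subset A_i$ be the set of exponents which attain the maximum.
We partition $\R^n$ into \emph{cells} according to the value of
$(A_1(x),\dots,A_k(x))$, and write $A_i(\xi)$ for the value of $A_i(x)$ on a
cell $\xi$. Each cell is a relatively open rational polyhedron. Its
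\emph{type} is $d=(d_1,\dots,d_k)$, where $d_i=\#A_i(\xi)-1\geq0$. We put
$|d|=d_1+\cdots+d_k$ and
\[
N_d=\text{the number of cells of type } d .
\]

Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$. The \emph{Cayley
polytope} is the convex hull of the points $(\omega,e_i)$, $\omega\in A_i$.
For $(x,y)\in\R^n\times\R^k$, take the convex hull of those points for which
$v(c_{i,\omega})+\langle x,\omega\rangle+y_i$ is maximal. These hulls form a
subdivision of the Cayley polytope. A lattice simplex is \emph{primitive} if
the edge vectors at a vertex are part of a basis of the lattice.

\begin{definition}[\cite{BB}]\label{D:nondeg}
The collection $(f_1,\dots,f_k)$ defines a \emph{nondegenerate tropical
complete intersection} if this subdivision consists of primitive simplices.
\end{definition}

We assume this from now on. The truncations $(f_1^u,\dots,f_k^u)$ are then
nondegenerate too, since their subdivision is the one induced on a face of the
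Cayley polytope.

Taking $x\in\xi$ and $y_i=-F_i(x)$, we see that
$\bigcup_iA_i(\xi)\times\{e_i\}$ spans a primitive simplex. It is the vertex
set of this simplex, which contains no other lattice points. Choose
$\omega_i\in A_i(\xi)$ for each $i$. Elementary operations turn the edge
vectors at $(\omega_1,e_1)$ into the vectors $(\omega-\omega_i,0)$ with
$\omega\in A_i(\xi)\setminus\{\omega_i\}$ and the vectors
$(\omega_i-\omega_1,e_i-e_1)$ with $i\geq2$. Therefore:
\begin{equation}\label{E:basis}
\begin{gathered}
\text{the $|d|$ vectors $\omega-\omega_i$, for $1\leq i\leq k$ and
$\omega\in A_i(\xi)\setminus\{\omega_i\}$,}\\
\text{are part of a basis of $\Z^n$.}
\end{gathered}
\end{equation}
These vectors span the space normal to $\xi$, so $\dim\xi=n-|d|$.

\begin{lemma}\label{L:count}
For all positive integers $m_1,\dots,m_k$, we have
\[
\#\bigl((m_1\Delta_1+\cdots+m_k\Delta_k)\cap\Z^n\bigr)
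=\sum_dN_d\prod_{i=1}^k\binom{m_i-1}{d_i}.
\]
\end{lemma}

\begin{proof}
Let $\hat\Delta_i\subset\R^{n+1}$ be the convex hull of the points
$(\omega,v(c_{i,\omega}))$. The face of $\sum_im_i\hat\Delta_i$ in the
direction $(x,1)$ is the sum of the faces of the $m_i\hat\Delta_i$ in that
direction, and it determines them. So the upper faces of
$\sum_im_i\hat\Delta_i$ correspond bijectively to the cells $\xi$. Their
projections are the polytopes $\sum_im_i\conv A_i(\xi)$, whose relative
interiors therefore partition $\sum_im_i\Delta_i$. By~\eqref{E:basis}, an
affine automorphism of $\Z^n$ takes the polytope attached to a cell of type
$d$ to the product of the simplices
$\{a\in\R_{\geq0}^{d_i}:a_1+\cdots+a_{d_i}\leq m_i\}$. The $i$-th factor has
$\binom{m_i-1}{d_i}$ lattice points in its relative interior.
\end{proof}

\section{Real tropical varieties}\label{S:realtrop}

Define a homomorphism $\tau:\K^*\to\C^*$ by $\tau(c)=e^{v(c)}b/|b|$, where $b$
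is the first coefficient of $c$. Applied to each coordinate, it is the map
$V_\C$ of~\cite{BB}. Assume that the series $c_{i,\omega}$ have real
coefficients, and let $Y\subset(\K^*)^n$ be the zero set of $(f_1,\dots,f_k)$.

\begin{definition}[\cite{Mi,BB}]
The \emph{real tropical complete intersection} $\RY$ is the set of real points
of the closure of $\tau(Y)$ in $(\C^*)^n$. If $\dim\Delta=n$, then $\RYbar$ is
the set of real points of the closure of $\tau(Y)$ in $X_\Delta$. Closures are
taken in the usual topology.
\end{definition}

The \emph{terms} of $f_i$ at $w\in(\C^*)^n$ are the numbers
$\tau(c_{i,\omega})w^\omega$, and the \emph{leading terms} are those of
largest modulus. The latter are indexed by $A_i(x)$, where $x_j=\log|w_j|$.
The following description is well known (compare \cite[Section~6]{BB}). We
prove it in order to start from the definitions.

\begin{lemma}\label{L:signs}
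\begin{enumerate}
\item A point $w\in(\R^*)^n$ lies in $\RY$ if and only if every $f_i$ has
leading terms of both signs at $w$.
\item If $\dim\Delta=n$, then $\RYbar\cap O_u$ is the real tropical complete
intersection defined in the torus $O_u$ by $(f_1^u,\dots,f_k^u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi_i:(\C^*)^n\to\PP(\C^{A_i})$ be the map whose homogeneous
coordinates are the terms of $f_i$. Let $B_i\subset\PP(\C^{A_i})$ be the set
of points whose coordinates of largest modulus have $0$ in their convex hull.
It is closed, since its complement is given by the open condition that these
coordinates lie strictly on one side of some real line through $0$. If
$f_i(z)=0$, the contributions of lowest order in $t$ cancel, so
$\phi_i(\tau(z))\in B_i$. Thus $\phi_i$ maps the closure of $\tau(Y)$ into
$B_i$. At a real point this is the sign condition.

Conversely, let $w=(\epsilon_je^{x_j})_j$, with $\epsilon\in\{\pm1\}^n$,
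satisfy the sign condition. The condition depends only on $\epsilon$ and on
the cell $\xi$ of $x$. As $\RY$ is closed and rational points are dense in
$\xi$, we may assume $x\in\Q^n$. Substitute $z_j=t^{-x_j}\zeta_j$. For a
suitable integer $\ell$, the polynomials $t^{F_i(x)}\zeta^{-\omega_i}f_i$ have
coefficients in $\R[[t^{1/\ell}]]$, and at $t=0$ they become
\[
h_i(\zeta)=\sum_{\omega\in A_i(\xi)}b_{i,\omega}\,\zeta^{\omega-\omega_i},
\]
where $b_{i,\omega}$ is the first coefficient of $c_{i,\omega}$.
By~\eqref{E:basis}, a monomial change of coordinates makes the $h_i$ affine
functions of pairwise disjoint sets of variables. Each of them has summands of
both signs on the orthant of $w$. So they have a common zero $\zeta^0$ in this
orthant, and their differentials are independent. Hensel's lemma lifts
$\zeta^0$ to a solution over $\R[[t^{1/\ell}]]$, and the corresponding point
$z\in Y$ satisfies $\tau(z)=w$.

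(2) The map $\phi_i$ extends to $X_\Delta$, because the normal fan of $\Delta$
refines that of $\Delta_i$. Let $p$ be a real point of $O_u$. The character
lattice of $O_u$ is a direct summand of $\Z^n$, so $p$ is the image of some
$w\in(\R^*)^n$, and $p=\lim w(\lambda)$ as in~\eqref{E:limit}. The coordinates
of $\phi_i(p)$ are thus the terms of $f_i^u$ at $w$, completed by zeros. If
$p\in\RYbar$, then $\phi_i(p)\in B_i$, so every $f_i^u$ has leading terms of
both signs at $w$. Conversely, suppose that this holds. For large $\lambda$,
the leading terms of $f_i$ at $w(\lambda)$ are those of $f_i^u$ at $w$, up to
a positive factor. Hence $w(\lambda)\in\RY$ by~(1), and $p\in\RYbar$. It
remains to apply~(1) to the truncations.
\end{proof}

\section{Mixed signature}\label{S:signature}

The $E$-polynomial of a complex quasi-projective variety $Z$ is defined from
the mixed Hodge structure on its cohomology with compact supports:
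\[
E(Z;\alpha,\beta)=\sum_{l,a,b}(-1)^l\,h^{a,b}\bigl(H^l_c(Z)\bigr)\,
\alpha^a\beta^b .
\]
The \emph{mixed signature} of~\cite{BB} is
$\ms(Z)=\frac12\bigl(E(Z;1,-1)+E(Z;-1,1)\bigr)$. We need only two of its
properties. It is additive on finite partitions into locally closed
subvarieties, because $E$ is \cite[Section~1]{DK}. For a nonsingular
projective variety it equals the signature $\sigma$, by the Hodge index
theorem \cite[Theorem~15.8.2]{Hir}. Here $\sigma=0$ in odd complex dimension.

We use Hirzebruch's signature theorem in the following form
\cite[Theorem~8.2.2 and \S9]{Hir}. If $V\subset X$ is the zero set of a
transverse section of a sum of line bundles with first Chern classes
$a_1,\dots,a_p$, then
\begin{equation}\label{E:Hirzebruch}
\sigma(V)=\int_X\ \prod_{j=1}^r\frac{D_j}{\tanh D_j}\ \prod_{l=1}^p\tanh a_l .
\end{equation}
The first product is the $L$-class of $X$.

As in~\cite{BB}, $\chi$ denotes the Euler characteristic with compact
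supports. It is additive, takes the value $(-1)^l$ on an open $l$-cell, and is
the usual Euler characteristic on compact polyhedra.

\section{Statement of the main result}\label{S:statement}

\begin{thm}[Bertrand and Bihan {\cite[Theorem~8.1]{BB}}]\label{T:main}
Let $f_1,\dots,f_k$ be real polynomials over $\K$ which define a nondegenerate
tropical complete intersection. Let $(g_1,\dots,g_k)$ be a generic collection
of complex polynomials with the same Newton polytopes
$\Delta_1,\dots,\Delta_k$. Then
\begin{enumerate}
\item $\chi(\RY)=\ms(\Yalg)$,
\item $\chi(\RYbar)=\ms(\Yalgbar)$,
\end{enumerate}
and these numbers depend only on $\Delta_1,\dots,\Delta_k$.
\end{thm}

In (2) we take $\dim\Delta=n$, as in~\cite{BB}; otherwise one first regards
the equations as equations on the dense torus of $X_\Delta$. The variety
$X_\Delta$ may be singular.

\begin{proof}[Reduction to part {\rm(1)}]
By Lemma~\ref{L:signs}(2) and Section~\ref{S:toric}, the intersections of
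$\RYbar$ and of $\Yalgbar$ with an orbit $O_u$ are defined by the collections
$(f_i^u)$ and $(g_i^u)$. The first is nondegenerate, the second is generic,
and both have Newton polytopes $\Delta_i^u$. Apply (1) in each orbit and add
the results.
\end{proof}

\begin{rem}
Genericity at infinity is part of the meaning of (1) in~\cite{BB} (see the
introduction and Section~9 of that paper), and smoothness of $\Yalg$ cannot
replace it. A generic conic in $(\C^*)^2$ is a sphere with six punctures, so
$\ms=-6$, whereas the smooth conic $(z_1+z_2)^2+z_1=1$ has five.
\end{rem}

\section{Mixed signature of a complex complete intersection}\label{S:complex}

\begin{prop}\label{P:complex}
We have
\[
\ms(\Yalg)=(-2)^n\int_X\Td(X)\prod_{i=1}^k\frac{1-q_i}{1+q_i}.
\]
\end{prop}

\begin{proof}
For $J\subset\{1,\dots,r\}$, let $V_J=\{s=0\}\cap\bigcap_{j\in J}D_j$. Since
the $D_j$ cross normally and $s$ is transverse on every orbit,
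\eqref{E:Hirzebruch} applies to $V_J$ with the classes $H_1,\dots,H_k$ and
$D_j$, $j\in J$. By inclusion and exclusion,
\begin{align*}
\ms(\Yalg)=\sum_J(-1)^{\#J}\sigma(V_J)
&=\int_X\prod_j\frac{D_j\,(1-\tanh D_j)}{\tanh D_j}\prod_i\tanh H_i\\
&=\int_X\prod_j\frac{2D_j}{e^{2D_j}-1}\prod_i\tanh H_i .
\end{align*}
Only the part of degree $n$ in the $D_j$ and $H_i$ contributes. So replacing
every $D_j$ by $-D_j/2$ and every $H_i$ by $-H_i/2$ divides the integral by
$(-2)^n$. This substitution turns the first product into $\Td(X)$, and
$\tanh H_i$ into $(1-q_i)/(1+q_i)$.
\end{proof}

\section{Euler characteristic of a real tropical complete intersection}
\label{S:real}

\begin{prop}\label{P:real}
We have
\[
\chi(\RY)=(-2)^n\sum_dN_d\prod_{i=1}^k
\Bigl((-1)^{d_i}-\bigl(-\tfrac12\bigr)^{d_i}\Bigr).
\]
\end{prop}

\begin{proof}
Identify $(\R^*)^n$ with $\{\pm1\}^n\times\R^n$ by $w_j=\epsilon_je^{x_j}$. By
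Lemma~\ref{L:signs}(1), $\RY$ is a disjoint union of sets
$\{\epsilon\}\times\xi$. Fix a cell $\xi$ of type $d$. By~\eqref{E:basis}, as
$\epsilon$ runs over $\{\pm1\}^n$, the family of $|d|$ signs
$\epsilon^{\omega-\omega_i}$ takes all its possible values equally often.
Among the $2^{d_i}$ choices of the signs with index $i$, exactly one gives all
the leading terms of $f_i$ the same sign. Hence $\RY$ contains
$2^n\prod_i(1-2^{-d_i})$ copies of $\xi$. Each contributes $(-1)^{n-|d|}$.
\end{proof}

\section{Main result in the torus}\label{S:proof}

\begin{lemma}\label{L:cells}
For every $d\in\Z_{\geq0}^k$, we have
\[
N_d=\int_X\Td(X)\prod_{i=1}^kq_i(q_i-1)^{d_i}.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $N'_d$. Like $N_d$, it vanishes for $|d|>n$. For
$m_i\geq1$, the binomial theorem gives
$q_i^{m_i}=\sum_{d_i}\binom{m_i-1}{d_i}q_i(q_i-1)^{d_i}$. Substituting this
in~\eqref{E:RR} and comparing with Lemma~\ref{L:count}, we get
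\[
\sum_dN'_d\prod_i\binom{m_i-1}{d_i}=\sum_dN_d\prod_i\binom{m_i-1}{d_i}
\]
for all positive integers $m_1,\dots,m_k$. The products
$\prod_i\binom{m_i-1}{d_i}$ are linearly independent polynomials in
$m_1,\dots,m_k$, so $N'_d=N_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}{\rm(1)}]
If $q-1$ is nilpotent, summing two geometric series gives
\[
\sum_{l\geq0}\Bigl((-1)^{l}-\bigl(-\tfrac12\bigr)^{l}\Bigr)\,q\,(q-1)^l
=q\Bigl(\frac1q-\frac2{1+q}\Bigr)=\frac{1-q}{1+q}.
\]
Insert Lemma~\ref{L:cells} in Proposition~\ref{P:real}, and sum over each
$d_i$ by this identity. The result is
\[
\chi(\RY)=(-2)^n\int_X\Td(X)\prod_{i=1}^k\frac{1-q_i}{1+q_i},
\]
which is $\ms(\Yalg)$ by Proposition~\ref{P:complex}. The variety $X$ and the
classes $q_i$ were chosen from the polytopes alone, so this number depends
only on $\Delta_1,\dots,\Delta_k$.
\end{proof}

\begin{example}
For a hypersurface of degree $a$, take $X=\PP^n$ and $q_1=e^{aH}$, where $H$
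is the hyperplane class. The last formula gives $a$, $-3a$ and $(22a-a^3)/3$
for $n=1,2,3$. Adding over the orbits of $\PP^3$, we find
\[
\chi(\RYbar)=\frac{22a-a^3}{3}+4\cdot(-3a)+6\cdot a=\frac{4a-a^3}{3}.
\]
This is the signature of a nonsingular surface of degree $a$, as in Itenberg's
theorem~\cite{It}.
\end{example}

\end{document}
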